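\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Wandering domains for mappings with constant dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
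Let $h:\C\to\C$ be an affine stretch by a factor $K>1$. We show that Sullivan's no wandering domains theorem fails for the quasiregular mappings $h(z)^2+c$, even when $K$ is arbitrarily close to $1$. There are open sets of parameters, accumulating at the polynomial $z^2-2$, on which the critical point escapes and in which the following behaviour is dense: the set of points with bounded orbit has a wandering component with non-empty interior. A generic mapping in these sets has infinitely many attracting cycles. The proof builds an infinite chain of tangencies using only the four real parameters of the family.
\end{abstract}

\maketitle

\section{Introduction}

Three theorems govern the stable behaviour of a quadratic polynomial. There are no wandering domains, by Sullivan \cite{Sullivan}. There is at most one attracting cycle in the plane, by Fatou. Finally, if the critical point escapes then the points with bounded orbit form a Cantor set.

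Quasiregular dynamics asks how much of this theory survives when a bounded amount of distortion is allowed. A good deal of it does if the degree exceeds the dilatation, see \cite{Bergweiler}. On the other hand, Nicks \cite{Nicks} constructed quasiregular mappings of the plane of polynomial type with wandering domains. In such constructions the complex dilatation is at our disposal, and so there are infinitely many degrees of freedom.

The natural test case has no such freedom. It consists of the mappings of degree two with constant complex dilatation, each of which is conjugate to $h(z)^2+c$ for an affine stretch $h$. This family was introduced by Fletcher and Goodman \cite{FG}. Fletcher and Fryer \cite{FF1,FF2} described its dynamics near infinity and showed that its members are not uniformly quasiregular, so that they are not conjugates of polynomials by quasiconformal maps. Broderius and Fletcher \cite{BF} found saddle points in the family, as well as an attracting fixed point coexisting with an escaping critical point. The parameter space is studied in \cite{Fletcher}.

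In this article we show that all three theorems fail in this family, arbitrarily close to the holomorphic case. To our knowledge, no wandering domain was previously known for any of its members.

Our methods come from the theory of homoclinic tangencies. Newhouse \cite{Newhouse} showed that tangencies can be persistent and can produce infinitely many sinks. Colli and Vargas \cite{CV}, followed by Kiriki and Soma \cite{KS}, obtained wandering domains from infinite chains of tangencies by making infinitely many local perturbations. The closest work to ours is that of Berger and Biebler \cite{BB}, who produced such chains inside families which unfold five tangencies independently. Their theorem cannot be applied here, since our family has only four real parameters.

\section{Statement of results}

For $K>1$ and $\theta\in\R/\pi\Z$, let
\[ h_{K,\theta}(z)=\Big(\frac{K+1}{2}\Big)z+e^{2i\theta}\Big(\frac{K-1}{2}\Big)\overline z,\qquad f(z)=h_{K,\theta}(z)^2+c .\]
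The escaping set $I(f)=\{z:f^n(z)\to\infty\}$ is an open neighbourhood of infinity. Its complement $BO(f)$ is the compact set of points with bounded orbit. A component $W$ of an invariant set is \emph{wandering} if the sets $f^n(W)$, $n\geq0$, lie in pairwise distinct components.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is a non-empty open set $\mathcal N$ of parameters $(K,\theta,c)$, with $1<K<1+\epsilon$ and $|c+2|<\epsilon$, such that:
\begin{enumerate}
\item for every parameter in $\mathcal N$, the critical point $0$ lies in $I(f)$;
\item for a dense set of parameters in $\mathcal N$, the set $BO(f)$ has a wandering component which contains an open disk $D$ with $\diam f^n(D)\to0$;
\item for a residual set of parameters in $\mathcal N$, the mapping $f$ has infinitely many attracting cycles.
\end{enumerate}
\end{theorem}

Let $\mathcal F(f)$ be the set where the iterates are locally equicontinuous in the spherical metric, which is the notion of Fatou set used for non-conformal maps in \cite{BSTV}. It contains $D$ and is disjoint from $\partial I(f)$. The following corollary is therefore immediate.

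\begin{corollary}
For the parameters in Theorem \ref{main}(ii), both $\mathcal F(f)$ and the interior of $BO(f)$ have a wandering component.
\end{corollary}

Replacing $\overline z$ by an independent variable $w$ turns $f$ into a quadratic polynomial map $\widehat f$ of $\C^2$, which extends holomorphically to $\mathbb P^2(\C)$.

\begin{corollary}\label{complex}
For a dense set of parameters in $\mathcal N$, the endomorphism $\widehat f$ has a wandering Fatou component. In particular, the product $(z^2-2,w^2-2)$ is a limit of quadratic endomorphisms with wandering Fatou components.
\end{corollary}

The first endomorphisms of $\mathbb P^2(\C)$ with wandering components were found in \cite{ABDPR}, and quadratic ones in \cite{AB}. Those examples are skew products with a parabolic point.

We do not decide whether every pair $(K,\theta)$ admits a wandering domain for some $c$. We also make no claim about the complement of the Julia set as defined in \cite{Bergweiler}, since that Julia set can be smaller than $\partial I(f)$.

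As in \cite{BB}, the wandering orbit passes through a sequence of folds, the times between them grow by the factor $3/2$, and the parameter is corrected once for each fold. The new point is that the tangency used for the $(j+4)$th fold can be chosen so that it unfolds in almost the same direction as the $j$th. The two can then share one parameter, and four parameters suffice.

The paper is organized as follows. Section 3 contains normal forms and a criterion for a component to wander. In Section 4 we find a horseshoe and a fold for large $K$, and in Section 5 we show that they have four independent persistent tangencies. The parameters are selected in Section 6. In Section 7 we pass to $K$ near $1$ by renormalization and prove Theorem \ref{main} and Corollary \ref{complex}.

\section{Preliminaries}

\subsection{Normal forms}

An orientation-preserving $\R$-linear map $L$ with $L(1)=1$ has the form $L(w)=(w+\mu\overline w)/(1+\mu)$ with $|\mu|<1$. Put
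\[ f_{L,c}(z)=L(z^2)+c. \]
Define $K$, $\theta$ and $\lambda$ by
\[ e^{2i\theta}\frac{K-1}{K+1}=\mu\frac{(1+\overline\mu)^2}{(1+\mu)^2},\qquad \lambda=\frac{(K+1)^2(1+\mu)^2}{4}.\]
The substitution $z=L(\lambda w)$ conjugates $f_{L,c}$ to $h_{K,\theta}(w)^2+L^{-1}(c)/\lambda$. For small $\mu$ this change of parameters is a local diffeomorphism, and it is the identity when $\mu=0$. It is therefore enough to work with the maps $f_{L,c}$.

Next consider the quadratic map
\begin{equation}\label{g}
g(x,y)=\big(x^2-\delta y^2+a,\ 1+bxy+\tau y^2\big).
\end{equation}
Suppose the coefficients are real, $0<b<1$ and $\tau^2<b^2\delta$. Let $\omega=\tau/b+i\sqrt{\delta-\tau^2/b^2}$ and $z=x+\omega y$. Then
\[ z^2=(x^2-\delta y^2)+(2\omega/b)(bxy+\tau y^2).\]
In the coordinate $z$ we thus have $g=f_{L,c}$, where $L(1)=1$, $L(\omega)=b\omega/2$ and $c=a+\omega$. We recover $b$ and the direction of $\omega$ from $L$, and $\Im\omega$ from $c$. Hence $(a,\delta,b,\tau)\mapsto(L,c)$ is a local diffeomorphism.

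When $\tau=0$ and $b$ is small, $z\mapsto L(z^2)$ has three fixed rays, as in \cite{FF2}. The positive real axis is locally attracting, and carries the fixed point $1$ with eigenvalues $2$ and $b$. One of the repelling rays carries the fixed point $e=(1+i\sqrt{1-b})/b$, with eigenvalues $2$ and $2/b-1$. The point $e$ therefore persists analytically for nearby parameters. In the coordinate
\begin{equation}\label{Z}
Z=(x+\omega y)/e,
\end{equation}
the map $g$ becomes $f_{L^\sharp,c^\sharp}$, where $L^\sharp(w)=e^{-1}L(e^2w)$ and $c^\sharp=c/e$. Note that $L^\sharp(1)=1$. The passage from $(L,c)$ to $(L^\sharp,c^\sharp)$ is again a local diffeomorphism, since it can be reversed using the fixed point $1/e$. The attracting ray now passes through $1/e$, and its argument is close to $-\pi/4$.

\subsection{Components of $BO(f)$}

\begin{lemma}\label{chi}
Let $f=f_{L,c}$ and suppose $0\in I(f)$. Then there is a continuous map $\chi:BO(f)\to\{\pm1\}$ with $\chi(-z)=-\chi(z)$. If the sequence $\chi(f^n(z))$ is not eventually periodic, then the component of $BO(f)$ containing $z$ is wandering.
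\end{lemma}

\begin{proof}
The iterates are open maps and are uniformly bounded on $BO(f)$. By the maximum principle $I(f)$ has no bounded component, so it is connected. Join $c$ to infinity by an arc in $I(f)$. Off this arc there is a continuous branch $S(w)$ of $\sqrt{L^{-1}(w-c)}$, and we set $\chi(z)=z/S(f(z))$. If $f^i(z)$ and $f^j(z)$ lie in the same component, then $\chi(f^{i+n}(z))=\chi(f^{j+n}(z))$ for all $n\geq 0$. This gives the last statement.
\end{proof}

\section{A horseshoe and a fold}

Fix $\alpha=10^{-3}$. Fix $\kappa>0$ so small that $\kappa^\alpha\le2^{-30}$ and Lemma \ref{indep} below holds. The remaining constants are chosen in the following order:
\begin{itemize}
\item a base parameter $p_*$;
\item a large integer $N$, which controls the thickness of the horseshoe;
\item a small $\varepsilon>0$, which measures closeness to a limiting model;
\item a large integer $M$, which is the length of the passage through the fold.
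\end{itemize}

\subsection{The limiting model}

For $p=(u,\nu,b,\tau)\in\C^4$, let $g_p$ be the map \eqref{g} of $\C^2$ with
\[ a=-2+4^{-M}u,\qquad \delta=4^{-M}\nu. \]
We always assume that $u$ and $\nu$ are within $1/100$ of $\pi^2/4$, and that $|b-\kappa|,|\tau|\le\kappa$. As $M\to\infty$, the map $g_p$ converges to the skew product
\[ (x,y)\mapsto(q(x),\psi_x(y)),\qquad q(x)=x^2-2,\quad \psi_x(y)=1+bxy+\tau y^2. \]
For $|x|\le10$, the map $\psi_x$ is a strong contraction of $\{|y|\le2\}$ into a small disk about $1$.

Let $\cC(s)=2\cos\sqrt s$. Then $q(\pm\cC(s))=\cC(4s)$, $\cC'(0)=-1$, and $\cC'(s)\neq0$ for $|s|<\pi^2$. Define
\[ R(y)=\sum_{k\ge1}4^{-k}\hat y_k^2,\quad\text{where }\ \hat y_1=y,\ \ \hat y_2=\psi_{-2}(\hat y_1),\ \ \hat y_{k+1}=\psi_2(\hat y_k)\ \ (k\ge2),\]
and put
\[ \Upsilon(s)=\lim_{j\to\infty}\psi_{\cC(s/4)}\circ\cdots\circ\psi_{\cC(s/4^j)}(1),\qquad s_p(\xi,y)=\xi^2+\tfrac23u-\nu y^2+\nu R(1+\tau y^2).\]

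\begin{lemma}\label{foldlimit}
As $M\to\infty$,
\[ g_p^{M+1}(2^{-M}\xi,y)\longrightarrow G^\infty_p(\xi,y):=\big(\cC(s),\Upsilon(s)\big),\qquad s=s_p(\xi,y),\]
uniformly in $p$, in $|\xi|\le1/2$ and in $y\in\{|y-1|\le1/100\}\cup\{0\}$. The intermediate iterates stay in $\{|x|,|y|\le7\}$.
\end{lemma}

\begin{proof}
Let $(x_k,y_k)$ be the orbit. Write $x_1=-\cC(4^{-M}s_1)$, and $x_k=\cC(4^{k-1-M}s_k)$ for $2\le k\le M+1$. Then $s_1\to\xi^2+u-\nu y^2$, $y_1\to1+\tau y^2$, and
\[ \cC(4^{k-M}s_{k+1})-\cC(4^{k-M}s_k)=4^{-M}(u-\nu y_k^2).\]
Since $u-\nu y_k^2$ is small for $k\geq1$, induction gives $|s_k|\le3$ and $s_{k+1}-s_k=O(4^{-k})$. For fixed $k$, the difference $s_{k+1}-s_k$ tends to $-4^{-k}(u-\nu\hat y_k^2)$, where $\hat y_1=1+\tau y^2$. By dominated convergence, $s_{M+1-j}\to s_p(\xi,y)$ for each fixed $j$. The maps $\psi_x$ contract, so $y_{M+1}\to\Upsilon(s)$.
\end{proof}

A sequence of signs $\t=(t_1,t_2,\dots)$ determines a backward orbit of $q$ by $x_0=0$ and $x_{-k}=t_k\sqrt{2+x_{-k+1}}$. Put
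\[ Y_\t=Y_\t(b,\tau)=\lim_{j\to\infty}\psi_{x_{-1}}\circ\cdots\circ\psi_{x_{-j}}(1).\]
Let $\t^1,\dots,\t^4$ be the four sequences $(\pm,\pm,-,-,-,\dots)$, and write $Y_i=Y_{\t^i}$.

\begin{lemma}\label{indep}
If $\kappa$ is small, then the four functions $p\mapsto s_p(0,Y_i(b,\tau))$ have linearly independent gradients wherever $b=\kappa$ and $\tau=0$.
\end{lemma}

\begin{proof}
After column operations, the Jacobian determinant is a non-zero multiple of the determinant with rows $(1,Y^2,Y\partial_bY,Y\partial_\tau Y)$, where $Y=Y_i$. Write $v=x_{-1}=\pm\sqrt2$ and $w=x_{-2}=\pm\sqrt{2+v}$. At $(b,\tau)=(\kappa,0)$ we have $Y=1+\kappa v+\kappa^2vw+O(\kappa^3)$ and $\partial_\tau Y=1+\kappa(v+2w)+O(\kappa^2)$. Hence
\begin{align*}
Y^2&=1+2\kappa v+2\kappa^2(1+vw)+O(\kappa^3),\\
Y\partial_bY&=v+2\kappa(1+vw)+O(\kappa^2),\\
Y\partial_\tau Y&=1+2\kappa(v+w)+O(\kappa^2).
\end{align*}
The determinant equals $4\kappa^3(\det(1,v,vw,w)+O(\kappa))$. The functions $1,v,vw,w$ are independent on our four points, because $v$ takes two values and for each of them $w$ takes two values.
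\end{proof}

We now choose $p_*=(u_*,\nu_*,\kappa,0)$. Let $Y_+$ correspond to the sequence $(+,+,\dots)$. At $(b,\tau)=(\kappa,0)$ we have $Y_\t=\sum_{k\geq0}\kappa^kx_{-1}\cdots x_{-k}$, and so $Y_i<Y_+$. We take $\nu_*$ and $u_*$ with
\begin{equation}\label{pstar}
\nu_*\max_iY_i^2<\pi^2/4<\nu_*Y_+^2,\qquad \tfrac23u_*+\nu_*R(1)=\pi^2/4 .
\end{equation}
Both are $\pi^2/4+O(\kappa)$, and $s_{p_*}(\xi,y)=\xi^2+\pi^2/4-\nu_*y^2$. Put $\varphi^i=(\pi^2/4-\nu_*Y_i^2)^{1/2}$. We further require that for some $c_*>0$,
\begin{equation}\label{bad}
\dist(2^n\varphi^i,\pi\Z)\ge c_*\qquad(n\ge0,\ 1\le i\le4).
\end{equation}

This can be arranged by a nested interval argument of Schmidt \cite{Schmidt}. Start from a short interval $I_0$ of values of $\nu$ satisfying \eqref{pstar}, on which each $\varphi^i$ is a bi-Lipschitz function of $\nu$. Given $I_k$ of length $16^{-k}|I_0|$, for each $i$ there is at most one point of the tripled interval $3I_k$ at which $16^k\varphi^i\in\pi\Z$. Divide $I_k$ into $16$ equal parts. Each of these four points is near at most three parts, so some part $I_{k+1}$ has distance at least $|I_{k+1}|$ from all of them. The point $\nu_*\in\bigcap I_k$ satisfies \eqref{bad}.

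\begin{lemma}\label{escape}
For large $M$ there are real parameters $p_M=(u_M,\nu_*,\kappa,0)\to p_*$ for which the orbit $(x_k,y_k)$ of the origin under $g_{p_M}$ satisfies $x_k\to+\infty$ and $y_k/x_k\to0$.
\end{lemma}

\begin{proof}
The first coordinate of $G^\infty_p(0,0)$ changes sign as $u$ crosses $u_*$. So there are $u_M\to u_*$ with $x_{M+1}=0$, and then $y_{M+1}\to\Upsilon(\pi^2/4)=Y_+$. Hence $x_{2M+2}\to\cC(\pi^2/4-\nu_*Y_+^2)$, which exceeds $2$ by \eqref{pstar}. Fix $x_*$ strictly between $2$ and this limit. If $M$ is large, $x\ge x_*$ and $|y|\le x$, then the image $(x',y')$ satisfies
\[ x'\ge x+(x_*-2),\qquad x^2\le3x',\qquad |y'|/x'\le1/x'+3\kappa|y|/x<1. \]
The lemma follows by iterating these inequalities.
\end{proof}

\subsection{Stable and unstable curves}

Let $g_*(x,y)=(q(x),1+\kappa xy)$ and $\mathbb B=\{|x|<10,\ |y|<10\}\subset\C^2$. A holomorphic map $F:\mathbb B\to\C^2$ is \emph{close to the model} if, for a given $M$ with $2^{-M}\le\varepsilon$:
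\begin{itemize}
\item $|F-g_*|\le\varepsilon$ on $\mathbb B$;
\item the \emph{fold} $G(\xi,y)=F^{M+1}(2^{-M}\xi,y)$ is defined, and satisfies $|G-G^\infty_{p_*}|\le\varepsilon$, for $|\xi|\le1/2$ and $|y-1|\le1/100$.
\end{itemize}
By Lemma \ref{foldlimit}, there is a polydisk $P$ about $p_*$ such that for all large $M$ and all $p\in P$, the map $g_p$ satisfies these conditions with $\varepsilon/2$ in place of $\varepsilon$. Until the end of Section 5, $F$ is close to the model, and $C$ denotes constants which are independent of $F$ and $M$ but may depend on $N$.

A word in the signs $\pm$ is \emph{admissible} if it has at most $N$ consecutive plus signs. A \emph{future} is an infinite admissible word $\s=(s_0,s_1,\dots)$. It is the itinerary under $q$ of a unique point $x_\s\in(-2,2)$, and these points form a Cantor set $\Lambda$. A \emph{past} is a sequence $\t=(t_1,t_2,\dots)$, read backwards in time, with $t_k=-$ for all odd $k\ge3$. If two futures share exactly their first $n$ letters, or two pasts exactly their first $m$, we put
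\[ d(\s,\s')=2^{-(1-\alpha)n},\qquad d(\t,\t')=(3\kappa)^m .\]

In the coordinate $x=2\cos\varphi$, $0<\Re\varphi<\pi$, the inverse branches of $q$ are $\phi_+(\varphi)=\varphi/2$ and $\phi_-(\varphi)=\pi-\varphi/2$. Let $\Omega=\{|\varphi-\pi/2|<1\}$. The images of $\Omega$ under admissible compositions of $\phi_\pm$ lie in a compact rectangle in this strip, which depends only on $N$. Near this rectangle, an orbit of $F$ with signs $w_k$ is a solution of
\begin{equation}\label{orbit}
\varphi_k=\phi_{w_k}(\varphi_{k+1})+E_{w_k}(\varphi_{k+1},y_k),\qquad y_{k+1}=F_2(2\cos\varphi_k,y_k),
\end{equation}
where $E_\pm$ has $C^1$ norm at most $C\varepsilon$. The right hand sides define a contraction in the supremum norm on sequences. So, given an admissible word $w$ of length $n$, an end angle $\varphi_n=\varphi\in\Omega$ and an initial height $y_0=y$ with $|y|<2$, there is a unique solution near the corresponding orbit of $g_*$. It is within $C\varepsilon$ of that orbit. As in \cite{PY}, we write
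\[ x_0=X_w(\varphi,y),\qquad y_n=Y_w(\varphi,y). \]

The same argument applies to one-sided infinite words. A future $\s$ gives a \emph{stable curve} $x=\zeta_\s(y)$, $|y|<2$. A past $\t$, with end angle $\varphi(\xi)=\arccos(2^{-M-1}\xi)$, gives an \emph{unstable curve} $y=\eta_\t(\xi)$, $|\xi|<1/2$. All these functions are holomorphic, also in $F$, and are real when the data are real. The curves $\zeta_\s$ and $\eta_\t$ are within $C\varepsilon$ of the constants $x_\s$ and $Y_\t(\kappa,0)$.

\begin{lemma}\label{cones}
Let $\Delta$ denote differences between two of these orbits which have the same signs at times $0,\dots,n-1$. Then $|\Delta\varphi_k|+|\Delta y_k|\le C(|\Delta\varphi_n|+|\Delta y_0|)$ for $0\leq k\leq n$. Moreover:
\begin{enumerate}
\item if $\Delta y_0=0$, then $2^{-(1+\alpha)n}|\Delta\varphi_n|\le|\Delta\varphi_0|\le2^{-(1-\alpha)n}|\Delta\varphi_n|$;
\item if $\Delta\varphi_n=0$, then $\frac67\kappa|x_k||\Delta y_k|\le|\Delta y_{k+1}|\le3\kappa|\Delta y_k|$ for $0\le k<n$.
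\end{enumerate}
\end{lemma}

\begin{proof}
The first estimate holds because \eqref{orbit} is a contraction. Subtracting the equations gives
\begin{align*}
\big||\Delta\varphi_k|-\tfrac12|\Delta\varphi_{k+1}|\big|&\le C\varepsilon(|\Delta\varphi_{k+1}|+|\Delta y_k|),\\
|\Delta y_{k+1}-\kappa x_k\Delta y_k|&\le5\kappa|\Delta\varphi_k|+C\varepsilon|\Delta y_k|.
\end{align*}
In case (i), forward induction gives $|\Delta y_k|\le|\Delta\varphi_k|$. In case (ii), backward induction gives $|\Delta\varphi_k|\le C\varepsilon|\Delta y_k|$. Since $1/C\le|x_k|\le2.3$ for $k<n$, both claims follow when $\varepsilon$ is small.
\end{proof}

In particular, $X_w(\cdot,y)$ and $Y_w(\varphi,\cdot)$ are univalent, and in the supremum norm
\begin{equation}\label{lip}
\|\zeta_\s-\zeta_{\s'}\|\le Cd(\s,\s'),\qquad\|\eta_\t-\eta_{\t'}\|\le Cd(\t,\t').
\end{equation}
The same bounds hold for finite words with a common beginning or a common end, respectively.

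\subsection{The splitting function}

Let $\eta(\xi)$ be a holomorphic function close to a constant $1+O(\kappa)$, and let $\zeta(y)$ be a holomorphic function close to a constant. Put
\[ \Phi(\xi)=G_1(\xi,\eta(\xi))-\zeta\big(G_2(\xi,\eta(\xi))\big).\]
For $G=G^\infty_{p_*}$ and constant $\eta,\zeta$, this is $\cC(\xi^2+s_0)-\zeta$ with $s_0=O(\kappa)$. Hence in general $\Phi$ has a unique critical point $\xi(\eta,\zeta)$ in $\{|\xi|\le1/4\}$. It is non-degenerate and close to $0$. We denote the critical value by $V(\eta,\zeta)$. For real data, $V$ is the maximum of $\Phi$ on $[-1/4,1/4]$.

Both $\xi$ and $V$ are bounded holomorphic functions of $(\eta,\zeta,G)$ on a fixed neighbourhood of the constant data. By Cauchy's estimates they are Lipschitz, and
\begin{equation}\label{mixed}
|V(\eta',\zeta')-V(\eta,\zeta')-V(\eta',\zeta)+V(\eta,\zeta)|\le C\|\eta'-\eta\|\,\|\zeta'-\zeta\|.
\end{equation}
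Write $\xi=\xi(\eta,\zeta)$ and $y^+=G_2(\xi,\eta(\xi))$. Since $\Phi'(\xi)=0$, we have
\begin{align}
V(\eta+\dot\eta,\zeta)&=V(\eta,\zeta)+A\,\dot\eta(\xi)+O(\|\dot\eta\|^2),\label{Veta}\\
V(\eta,\zeta+\dot\zeta)&=V(\eta,\zeta)-\dot\zeta(y^+)+O(\|\dot\zeta\|^2).\label{Vzeta}
\end{align}
Here $A=\partial_y(G_1-\zeta\circ G_2)(\xi,\eta(\xi))$ is close to $2\nu_*$.

We abbreviate $V(\eta_\t,\zeta_\s)$ to $V(\t,\s)$, and call $(\t,\s)$ a \emph{tangency} if $V(\t,\s)=0$. For $F=g_p$ and $M\to\infty$,
\begin{equation}\label{Vlimit}
V(\t,\s)\longrightarrow\cC\big(s_p(0,Y_\t)\big)-x_\s
\end{equation}
uniformly in $\t$, $\s$ and $p\in P$.

\section{Persistent tangencies}

Suppose now that $F$ is real, and put $\Sigma(\t)=\{V(\t,\s):\s\text{ a future}\}$. We show that if $0$ lies well inside $\Sigma(\t)$ at some small scale, then a small change of $\t$ produces a tangency with the same property at all smaller scales. This is a quantitative form of Newhouse's gap lemma.

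\subsection{Gaps and moves}

If $\s$ and $\s'$ share exactly $n$ letters, then Lemma \ref{cones}(i) gives $|\zeta_\s(y)-\zeta_{\s'}(y)|\ge2^{-(1+\alpha)n}/C$ for every $y$. Deforming $F$ linearly to $g_*$, we see that for real $y$ this difference has the sign of $x_\s-x_{\s'}$. Since $V$ is a maximum, $V(\t,\s)$ is a strictly decreasing function of $x_\s$, and
\begin{equation}\label{reverse}
d(\s,\s')\le C|V(\t,\s)-V(\t,\s')|^{1-2\alpha}.
\end{equation}
So the gaps of $\Sigma(\t)$, meaning the components of its complement in $\R$, correspond to those of $\Lambda$. A bounded gap has \emph{generation} $n$ if the futures at its ends share exactly $n$ letters. The two unbounded gaps have generation $-1$.

\begin{lemma}\label{thick}
There is an absolute constant $c_0>0$ such that any two distinct gaps $\Gamma,\Gamma'$ of $\Sigma(\t)$ at distance less than $1/C$ satisfy
\[ \dist(\Gamma,\Gamma')\ge c_02^N\min(|\Gamma|,|\Gamma'|).\]
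\end{lemma}

\begin{proof}
Let $\Gamma$ have the larger generation $n$. By \eqref{reverse}, we may assume that $n$ is large. The ends of $\Gamma$ are given by $v\s^-$ and $v\s^+$, where $v$ has length $n$ and $\s^\pm$ begins with $\pm$. The word $v$ can also be continued by $(\pm,-)$ followed by $N$ plus signs. Hence the angles of $x_{\s^\pm}$ are within $2^{-N}$ of $\pi/2$. It can also be continued by $(\pm,-,-,-,\dots)$, and these two continuations have angles $\pi/3$ and $2\pi/3$. The gap $\Gamma'$ does not lie between the two corresponding points of $\Sigma(\t)$.

For each of these four continuations $\s$, we have $\zeta_{v\s}(y)=X_v(\varphi,y)$, where $\varphi$ is within $C\varepsilon\leq2^{-N}$ of the angle of $x_\s$. Apply \eqref{Vzeta} at $\zeta=X_v(\pi/2,\cdot)$ to obtain
\[ V(\t,v\s)=V_0-X_v(\varphi,y^+)+O(2^{-2(1-\alpha)n}),\]
where $V_0$ and $y^+$ do not depend on $\s$. By Koebe's distortion theorem, the difference quotients of $X_v(\cdot,y^+)$ on $\{|\varphi-\pi/2|\le0.6\}$ are comparable to each other, with absolute constants. They have modulus at least $2^{-(1+\alpha)n}/C$. For large $n$ the error term is therefore negligible, and the lemma follows.
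\end{proof}

\begin{lemma}\label{move}
There is $E\geq1$, depending only on $\kappa$, with the following property. For every past $\t$, future $\s$ and $0<r<1/C$, there is a past $\t'$ with
\[ r\le|V(\t',\s)-V(\t,\s)|\le Er,\qquad d(\t,\t')\le Cr^{1-\alpha}.\]
\end{lemma}

\begin{proof}
For even $m\ge4$, let $\t^{(m)}$ be $\t$ with its $m$th sign reversed. Let $\xi=\xi(\eta_\t,\zeta_\s)$ and $D_m=|\eta_{\t^{(m)}}(\xi)-\eta_\t(\xi)|$. A past has at most two consecutive plus signs, so $|x_{-k}|\ge1/6$ for $k\geq1$ along its orbit.

Let $y,y',y''$ be the heights at time $1-m$ on the orbits of $\t,\t^{(m)},\t^{(m+2)}$. For $g_*$ we have
\[ y-y'=\kappa x_{-m}(y_{-m}+y'_{-m}),\qquad y-y''=\kappa^3x_{-m}x_{-m-1}x_{-m-2}(y_{-m-2}+y''_{-m-2}).\]
For small $\varepsilon$, it follows that $\kappa/6\le|y-y'|\le1$ and $|y-y''|\ge(\kappa/6)^3$. The three heights at time $0$ are the images of $y,y',y''$ under a single univalent function $Y_w(\varphi(\xi),\cdot)$. Koebe's theorem gives $D_{m+2}\ge c_1\kappa^3D_m$ with $c_1$ absolute.

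Lemma \ref{cones}(ii) gives $D_m\ge(\kappa/7)^m$. By the choice of $\kappa$, we get $d(\t,\t^{(m)})\le CD_m^{1-\alpha}$. Hence \eqref{Veta} shows that
\[ |V(\t^{(m)},\s)-V(\t,\s)|=|A|D_m(1+o(1))\qquad(m\to\infty), \]
uniformly in all the data. Take the last $m$ for which the left hand side is at least $r$.
\end{proof}

\subsection{Finding a tangency}

We now fix $N$ so large that $c_02^N>6400E^2$ and $c_*2^N>1000E$. Put $r_k=(40E)^{-k}$. A set is \emph{$r$-dense} in an interval $I$ if it meets every closed subinterval of $I$ of length $r$.

\begin{definition}
A past $\t$ is \emph{$k$-good} if $\Sigma(\t)$ is $r_k$-dense in $[-10Er_k,10Er_k]$. It is \emph{very $k$-good} if $\Sigma(\t)$ is $r_k/2$-dense in $[-20Er_k,20Er_k]$.
\end{definition}

Note that if $\t$ is very $k$-good, and each point of $\Sigma(\t)\cap[-20Er_k,20Er_k]$ is displaced by at most $r_k/4$, then the resulting set satisfies the condition for being $k$-good.

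\begin{proposition}\label{game}
Let $k\geq C$, let $\t$ be $k$-good, and let $|V(\t,\s)|\le r_k$. Then there is a tangency $(\t',\s')$ such that $\t'$ is very $l$-good for every $l>k$, and
\[ d(\t,\t')\le Cr_k^{1-\alpha},\qquad d(\s,\s')\le Cr_k^{1-3\alpha}.\]
\end{proposition}

\begin{proof}
Let $W=[-10Er_k,10Er_k]$. By Lemma \ref{thick}, at most one gap meets $W$ in an interval $\Gamma$ of length greater than $r_{k+1}/8$. Since $\t$ is $k$-good, $|\Gamma|\le r_k$.

If there is no such $\Gamma$ meeting $[-2r_k,2r_k]$, keep $\t$ and put $\Delta_k=0$. Otherwise $\Gamma\subset[-3r_k,3r_k]$. We then use Lemma \ref{move} to change $\t$ so that $V(\t,\s)$ changes by $\Delta_k$, where $6r_k\le|\Delta_k|\le6Er_k$. In both cases $[-2r_k,2r_k]-\Delta_k\subset W\setminus\Gamma$.

By \eqref{lip}, \eqref{mixed} and \eqref{reverse}, a point of $\Sigma(\t)$ of modulus $O(r_j)$, where $j\le k$, is displaced by
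\begin{equation}\label{shift}
\Delta_k+O(r_k^{1-\alpha}r_j^{1-2\alpha}).
\end{equation}
Taking $j=k$, we see that the new set is $r_{k+1}/4$-dense in $[-r_k,r_k]$. In particular, the new past is $(k+1)$-good.

Repeat this step at the levels $k+1,k+2,\dots$, each time using a future whose value is at most $r_l$ in modulus at level $l$. The pasts converge to some $\t'$ with $d(\t,\t')\le Cr_k^{1-\alpha}$.

Fix $l>k$. Just before the step at level $l$, the set is $r_l/4$-dense in $[-r_{l-1},r_{l-1}]$. By \eqref{shift}, all the remaining steps together act on these points as a translation by at most $7Er_l<r_{l-1}/4$, up to an error $O(r_l^{2-3\alpha})\le r_l/8$. So $\Sigma(\t')$ is $r_l/2$-dense in $[-r_{l-1}/2,r_{l-1}/2]$, which says that $\t'$ is very $l$-good.

As $\Sigma(\t')$ is closed, it contains $0$, say $V(\t',\s')=0$. Then $|V(\t,\s')|\le Cr_k^{1-\alpha}$, and \eqref{reverse} gives the bound for $d(\s,\s')$.
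\end{proof}

\subsection{Four independent tangencies}

A \emph{family} will mean a holomorphic family $F_p$ of maps close to the model, with a common $M$, such that $p$ ranges over a ball in $\C^4$ with real centre and $F_p$ is real for real $p$. We then write $V(\t,\s;p)$.

\begin{definition}
A family is \emph{wild} at a real parameter $p_0$ if $F_{p_0}$ has four tangencies $(\t_i,\s_i)$ such that each $\t_i$ is very $l$-good for all large $l$, and the functions $V(\t_i,\s_i;\cdot)$ have independent gradients at $p_0$.
\end{definition}

\begin{proposition}\label{wild}
Let $M$ be large and let $B$ be any sufficiently small ball centred at $p_M$. Then every family on $B$ which is sufficiently close to $(g_p)$, uniformly on $B\times\mathbb B$, is wild at every real point of $\frac12B$.
\end{proposition}

\begin{proof}
First consider the limit in \eqref{Vlimit} at $p_*$. By \eqref{bad} and the choice of $N$, the itinerary $\s^i$ of $2\cos\varphi^i$ is a future, and $(\t^i,\s^i)$ is a tangency. In the angle coordinate, a gap of $\Lambda$ of generation $n\geq0$ has length at most $2^{1-N-n}$, and contains a point of $2^{-n-1}\pi\Z$. By \eqref{bad}, its distance from $\varphi^i$ is at least $100E$ times its length. Also $\varphi^i$ has positive distance from the unbounded gaps. So $\t^i$ is very $k$-good in the limit, for all large $k$.

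By Lemma \ref{indep}, the four limit functions have independent gradients at $p_*$. Fix $k$ so large that this independence holds uniformly near $p_*$, for all pairs within $Cr_k^{1-3\alpha}$ of the $(\t^i,\s^i)$.

Take $M$ large, then $B$ small, and then $(F_p)$ close to $(g_p)$. For real $p\in B$, every value $V(\t^i,\s;p)$ is within $r_k/4$ of its limiting value at $p_*$. So $\t^i$ is $k$-good for $F_p$, and Proposition \ref{game} gives four tangencies. Cauchy's estimates, on $P$ for the convergence \eqref{Vlimit} and on $B$ for the perturbation, show that their gradients are independent if $p\in\frac12B$.
\end{proof}

\section{Selection of parameters}

In this section $C$ may depend on the family. We say that an orbit has \emph{long runs} if, for every $l$, some piece of it solves \eqref{orbit} with the signs $+,-,-,\dots,-$, where there are $l$ minus signs.

\begin{theorem}\label{select}
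Let $(F_p)$ be wild at $p_0$. Then there are real parameters $p$ arbitrarily close to $p_0$ of each of the following kinds.
\begin{enumerate}
\item There is an open set $Q\subset\C^2$ meeting $\R^2$ such that $F_p^n(Q)\subset\mathbb B$ for all $n$, $\diam F_p^n(Q)\to0$, and the orbits starting in $Q$ have long runs.
\item $F_p$ has a real attracting cycle whose period exceeds any prescribed number.
\end{enumerate}
\end{theorem}

\subsection{Trapping boxes}

Given a future $\s$, a past $\t'$ and a large integer $n$, we form an admissible word $w(\s,\t',n)$ of length $n$. It consists of the first $\lceil(1-\alpha)n\rceil$ letters of $\s$, then $-,+$, then a run of minus signs, and finally $t'_m,\dots,t'_1$, where $m=\lceil\alpha n/2\rceil$. The run has length about $\alpha n/2$. Put $\rho=2^{-n}$. By Lemma \ref{cones} and the choice of $\kappa$,
\begin{equation}\label{word}
\|X_w(\varphi,\cdot)-\zeta_\s\|\le C\rho^{0.998},\qquad|Y_w(\varphi(\xi),y)-\eta_{\t'}(\xi)|\le C\rho^{10}.
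\end{equation}
In the coordinates $(\xi,y)=(2^Mx,y)$, define the box
\[ Q(\t,\xi_0,\rho)=\{|\xi-\xi_0|<\rho^{2.1},\ |y-\eta_\t(\xi)|<\rho^5\}.\]

\begin{lemma}\label{trap}
Let $w=w(\s,\t',n)$ with $n$ large, let $\rho=2^{-n}$ and $\rho^{3/2}\le\rho'\le\rho$, and let $|\xi'|\leq1/4$. Put $\zeta=X_w(\varphi(\xi'),\cdot)$ and $\xi_0=\xi(\eta_\t,\zeta)$. If $|V(\eta_\t,\zeta)|\le\rho^{4.3}$, then $F^{M+1+n}$ maps $Q(\t,\xi_0,\rho)$ to a relatively compact subset of $Q(\t',\xi',\rho')$. The last $n$ steps follow the word $w$.
\end{lemma}

\begin{proof}
Let $(x^+,y^+)$ be the image under $G$ of a point of the box. Since $\xi_0$ is a critical point of $\Phi$,
\[ |x^+-\zeta(y^+)|\le|V(\eta_\t,\zeta)|+C\rho^{4.2}+C\rho^5\le C\rho^{4.2}.\]
The function $\xi\mapsto X_w(\varphi(\xi),y^+)$ is univalent, and its derivative at $\xi'$ has modulus at least $\rho^{1+\alpha}/C$. By Koebe's one-quarter theorem, $x^+=X_w(\varphi(\xi''),y^+)$ for some $\xi''$ with $|\xi''-\xi'|\le C\rho^{3.199}$. So the orbit follows $w$ and arrives at $\xi''$. By \eqref{word}, its height is then within $C\rho^{10}$ of $\eta_{\t'}(\xi'')$. It remains to note that $(\rho')^{2.1}\ge\rho^{3.15}$ and $(\rho')^5\ge\rho^{7.5}$.
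\end{proof}

\subsection{A chain of tangencies}

Let $(\t_j,\s_j)$, $1\le j\le4$, be the tangencies at $p_0$. Take $n_1$ very large, and put
\[ n_{j+1}=\lfloor3n_j/2\rfloor,\qquad\rho_j=2^{-n_j}.\]
Then $\rho_j^{3/2}\le\rho_{j+1}\le2\rho_j^{3/2}$. Let $k_j$ be the least integer with $r_{k_j}\le\rho_j^{0.995}$. We will construct further pairs $(\t_j,\s_j)$. Given these, put
\[ U_j(p)=V(\t_j,\s_j;p),\qquad w_j=w(\s_j,\t_{j+1},n_j).\]
Norms of functions of $p$ are taken over a fixed complex ball about $p_0$. By Cauchy's estimates, they control the gradients near $p_0$.

Suppose the pairs have been chosen for $j\le J$. By downward induction on $j$, define
\[ \zeta^J_J=\zeta_{\s_J},\qquad\xi^J_j=\xi(\eta_{\t_j},\zeta^J_j),\qquad\zeta^J_{j-1}=X_{w_{j-1}}(\varphi(\xi^J_j),\cdot),\]
and put $V^J_j=V(\eta_{\t_j},\zeta^J_j)$. These depend holomorphically on $p$, and $V^J_J=U_J$. By \eqref{word} and Lemma \ref{cones}(i),
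\begin{equation}\label{VJ}
\|V^J_j-U_j\|\le\rho_j^{0.997}\quad(j\le J),\qquad\|V^{J+1}_j-V^J_j\|\le(\rho_j\rho_J)^{0.997}\quad(j<J).
\end{equation}
For the second bound, note that passing from $J$ to $J+1$ changes the $J$th curve $\zeta$ by at most $C\rho_J^{0.998}$. Each step down to an index $i$ multiplies this change by at most $C\rho_i^{0.999}$. The same bound therefore holds for the changes in $\zeta^J_j$ and $\xi^J_j$.

\begin{lemma}\label{induction}
If $n_1$ is large, there are pairs $(\t_j,\s_j)$, $j\geq5$, and real parameters $p_J$, $J\geq4$, such that:
\begin{enumerate}
\item $V^J_j(p_J)=0$ for $J-3\le j\le J$;
\item $|p_4-p_0|\le\rho_1^{0.99}$ and $|p_{J+1}-p_J|\le\rho_J^{0.99}$;
\item at the parameter $\hat p_j$, we have $U_j=0$ and $\t_j$ is very $k_j$-good, where $\hat p_j=p_0$ for $j\le4$ and $\hat p_j=p_{j-1}$ for $j\ge5$;
\item $\|U_{j+4}-U_j\|\le\rho_j^{0.991}$.
\end{enumerate}
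\end{lemma}

\begin{proof}
As long as (iv) holds, \eqref{VJ} shows that $(V^J_{J-3},\dots,V^J_J)$ is as close as we like to a cyclic permutation of $(U_1,\dots,U_4)$. So it is a diffeomorphism on a fixed real neighbourhood of $p_0$, with uniformly Lipschitz inverse, and its image contains a fixed ball about $0$. For $J=4$, this and \eqref{VJ} give $p_4$.

Suppose the construction has reached stage $J$, and let $j=J-3$ and $r=r_{k_j}$. We first check that $\t_j$ is $k_j$-good at $p_J$. By (i) and \eqref{VJ}, we have $|U_j(p_J)|\le\rho_j^{0.997}$. By (ii), we have $|p_J-\hat p_j|\le\rho_j^{1/4}$. Let $\s$ be any future with $|V(\t_j,\s;\hat p_j)|\le20Er$. Then \eqref{lip} and \eqref{reverse} give $\|V(\t_j,\s;\cdot)-U_j\|\le Cr^{1-2\alpha}$. Hence
\[ |V(\t_j,\s;p_J)-V(\t_j,\s;\hat p_j)|\le\rho_j^{0.997}+Cr^{1-2\alpha}\rho_j^{1/4}\le r/4 .\]
By (iii), $\t_j$ is indeed $k_j$-good at $p_J$.

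Apply Proposition \ref{game} to $F_{p_J}$ and the pair $(\t_j,\s_j)$, and call the resulting tangency $(\t_{J+1},\s_{J+1})$. It satisfies (iii), because $k_{J+1}>k_j$. It satisfies (iv), because $Cr^{1-3\alpha}\le\rho_j^{0.991}$.

Finally, $V^{J+1}_{J+1}(p_J)=0$. By (i) and \eqref{VJ}, the values of $V^{J+1}_{J-2}$, $V^{J+1}_{J-1}$ and $V^{J+1}_J$ at $p_J$ are at most $\rho_J^{0.997}$ in modulus. So these four functions have a common real zero $p_{J+1}$ within $C\rho_J^{0.997}\le\rho_J^{0.99}$ of $p_J$.
\end{proof}

\subsection{Proof of Theorem \ref{select}}

Let $p=\lim p_J$, so that $|p-p_0|\le2\rho_1^{0.99}$. Let $V_j$, $\xi_j$ and $\zeta_j$ be the limits of $V_j^J$, $\xi^J_j$ and $\zeta^J_j$ as $J\to\infty$. We claim that
\begin{equation}\label{key}
|V_j(p)|\le\rho_j^{4.3}\qquad\text{for all }j.
\end{equation}

Put $J=j+3$, the last stage at which the $j$th equation is imposed. The function $U_{J+1}$ vanishes at both $p_J$ and $p_{J+1}$. The function $V^J_j-U_{J+1}$ vanishes at $p_J$, and has norm at most $\rho_j^{0.99}$ by \eqref{VJ} and Lemma \ref{induction}(iv). Therefore
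\[ |V^J_j(p_{J+1})|=|(V^J_j-U_{J+1})(p_{J+1})|\le C\rho_j^{0.99}\rho_{j+3}^{0.99}.\]
This is the step which saves the fifth parameter. We also have $|p-p_{J+1}|\le2\rho_{j+4}^{0.99}$ and $\|V_j-V^J_j\|\le2(\rho_j\rho_{j+3})^{0.997}$. Since $1+(3/2)^3=4.375$ and $(3/2)^4>5$, we obtain $|V_j(p)|\le C\rho_j^{4.33}$. This proves \eqref{key}.

At the parameter $p$ we have $\zeta_j=X_{w_j}(\varphi(\xi_{j+1}),\cdot)$ and $\xi_j=\xi(\eta_{\t_j},\zeta_j)$. By Lemma \ref{trap}, $F_p^{M+1+n_j}$ maps $Q_j=Q(\t_j,\xi_j,\rho_j)$ into $Q_{j+1}$ for every $j$. The diameters of the $Q_j$ tend to $0$. The fold has the fixed length $M+1$, so by Lemma \ref{cones} the diameters of the intermediate images tend to $0$ as well. The words $w_j$ provide long runs, and $Q_1$ meets $\R^2$ since $\xi_1$ and $\eta_{\t_1}$ are real. This proves (i).

For (ii), let $w=w(\s_1,\t_1,n)$ with $n$ large, and let $\rho=2^{-n}$. The map
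\[ \xi'\mapsto\xi\big(\eta_{\t_1},X_w(\varphi(\xi'),\cdot)\big)\]
is a contraction of $\{|\xi'|\le1/4\}$, and its fixed point $\xi_0$ is holomorphic in $p$. By \eqref{word}, the corresponding value of $V$ is within $C\rho^{0.998}$ of $U_1$. Since $U_1(p_0)=0$ and $\nabla U_1(p_0)\neq0$, this value vanishes at some real $p$ near $p_0$.

By Lemma \ref{trap}, $F_p^{M+1+n}$ maps the bounded domain $Q(\t_1,\xi_0,\rho)$ to a relatively compact subset of itself. It is thus a strict contraction of the Carath\'eodory metric, and has a unique fixed point, which is attracting \cite{EH}. By uniqueness this point is real. Its period is at least the length of the run of minus signs in $w$. \qed

\section{Proof of Theorem \ref{main}}

Fix $M$ large enough for Lemma \ref{escape} and Proposition \ref{wild}, and let $B$ be a small ball about $p_M$. For real $p\in B$, the coordinate \eqref{Z} turns $g_p$ into $f_{L^\sharp,c^\sharp}$. This mapping has large dilatation. The plan is as follows.
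\begin{itemize}
\item Realize it, approximately, as a rescaled iterate of a mapping close to $z^2-2$.
\item Show that the critical point of that mapping escapes.
\item Apply Theorem \ref{select} to the rescaled iterate, and then Lemma \ref{chi}.
\end{itemize}

\subsection{Renormalization}

We use the rescaling behind the small copies of the Mandelbrot set near $-2$, compare \cite{McMullen}. Let $c_n$ be the real parameter for which the critical point of $x^2+c_n$ has period $n$, with $x_1<0<x_2,\dots,x_{n-1}$ along its orbit. Then $c_n\to-2$, and $1\le|x_k|\le2$ for $1\le k<n$. For fixed $k\ge2$ we have $x_k\to2$. Put
\[ \lambda_0=1,\qquad\lambda_k=\prod_{i=1}^k2x_i,\qquad\lambda=\lambda_{n-1}.\]
As a matrix, $L^\sharp$ is upper triangular with diagonal entries $1$ and $\det L^\sharp>0$. Define $f=f_{L,c}$ by
\begin{equation}\label{big}
L=(L^\sharp)^{1/n},\qquad c=c_n+\lambda^{-2}\gamma,\qquad\gamma=\tfrac32(L^\sharp)^{-1}(c^\sharp).
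\end{equation}
Then $L(1)=1$, the maps $L^{\pm k}$ are uniformly bounded for $k\le n$, and $f\to z^2-2$ as $n\to\infty$.

By Section 3, for large $n$ the map sending a real $p\in B$ to the parameter $(K,\theta,c)$ of $f$ is a local diffeomorphism. Here $K>1$, because $L$ is not the identity. We let $\mathcal N$ be the image of the real points of $\frac12B$. It satisfies the required bounds on $K$ and $c$ when $n$ is large.

Since $L$ fixes the real axis pointwise, the differences $e_k=f^k(z)-x_k$ satisfy
\[ e_1=L(z^2)+\lambda^{-2}\gamma,\qquad e_{k+1}=2x_kL(e_k)+L(e_k^2)+\lambda^{-2}\gamma.\]
Put $S=|z|^2+\lambda^{-2}$, and let $\beta>0$ be a small constant. If $k\le n$ and $|\lambda_{k-1}|S\le\beta$, then
\begin{equation}\label{ek}
e_k=\lambda_{k-1}L^k\Big(z^2+\lambda^{-2}\sum_{i=0}^{k-1}\lambda_i^{-1}L^{-i-1}(\gamma)+O(|\lambda_{k-1}|S^2)\Big),
\end{equation}
with a constant independent of $n$ and $\beta$. Indeed, by induction $|e_i|\le C|\lambda_{i-1}|S$ for $i<k$. The quadratic terms then contribute at most $C\sum_{i<k}|\lambda_{i-1}|S^2$ inside the bracket, and the numbers $|\lambda_i|$ grow geometrically.

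Now take $k=n$ and $z=Z/\lambda$ with $Z$ bounded. The sum in \eqref{ek} tends to $(1-\sum_{i\ge1}4^{-i})\gamma=\frac23\gamma$. Therefore
\[ \lambda f^n(Z/\lambda)\longrightarrow L^\sharp(Z^2)+c^\sharp\qquad(n\to\infty).\]
If $B$ is small, then $L^\sharp$, $c^\sharp$ and the linear change of coordinates \eqref{Z} extend holomorphically to $p\in B$. The computation above remains valid when $\C=\R^2$ is complexified to $\C^2$. Let $F_p$ be the map $Z\mapsto\lambda f^n(Z/\lambda)$, written in the coordinates $(x,y)$. Then $F_p$ is even, and $F_p\to g_p$ uniformly on $B\times\mathbb B$. By Proposition \ref{wild}, for large $n$ the family $(F_p)$ is wild at every real point of $\frac12B$.

\subsection{The critical point}

Choose a narrow closed sector $\mathcal S$ about the attracting ray of $Z\mapsto L^\sharp(Z^2)$ for $p=p_M$. We may assume that, for real $p\in B$, this map sends $\mathcal S$ into a strictly smaller sector, and that $|\Im Z^2|\ge|Z|^2/2$ on $\mathcal S$. Fix $\beta$ small and $R_0$ large.

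We claim that for large $n$, every $z$ with
\begin{equation}\label{cone}
\lambda z\in\mathcal S,\qquad|\lambda z|\ge R_0,\qquad|z|^2\le\beta/2
\end{equation}
lies in $I(f)$. Let $k\le n$ be the largest integer with $|\lambda_{k-1}|S\le\beta$. The bracket in \eqref{ek} equals $z^2+O((\beta+R_0^{-2})|z|^2)$.

If $k<n$, then $|\lambda_{k-1}|S>\beta/4$. The map $L^k$ multiplies imaginary parts by $(\det L^\sharp)^{k/n}$, so $|\Im f^k(z)|\ge\beta/C$. The filled Julia set of $z^2-2$ is $[-2,2]$, and $f$ is close to $z^2-2$. Hence $f^k(z)$ escapes.

If $k=n$, then $\lambda f^n(z)\in\mathcal S$ and $2|z|\le|f^n(z)|\le C\beta$. So $f^n(z)$ again satisfies \eqref{cone}. This can happen only finitely many times in succession, and the claim follows.

By Lemma \ref{escape}, some iterate of the origin under $g_{p_M}$ lies in the interior of $\mathcal S\cap\{|Z|>R_0\}$. If $B$ is small and $n$ is large, the same holds for $F_p$ for all real $p\in B$. The corresponding point of the critical orbit of $f$ satisfies \eqref{cone}. This proves part (i).

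\subsection{Wandering components and attracting cycles}

Let $p$ and $Q$ be as in Theorem \ref{select}(i). Such parameters are dense among the real points of $\frac12B$. We identify the real $(x,y)$-plane with the dynamical plane of $f$ by our linear change of coordinates, so that $F_p=f^n$. A disk $D\subset Q\cap\R^2$ then lies in $BO(f)$, and $\diam f^k(D)\to0$.

Let $\Gamma_\pm$ be the real stable curves of the futures $(\pm,-,-,\dots)$, restricted to $|y|\le3/2$. They are connected subsets of $BO(f)$. Since $F_p$ is even and solutions of \eqref{orbit} are unique, $\Gamma_+=-\Gamma_-$. So the function $\chi$ of Lemma \ref{chi} takes a constant value $\chi_0$ on $\Gamma_-$, and the value $-\chi_0$ on $\Gamma_+$.

Let $z\in D$. Its orbit under $F_p$ has long runs. By Lemma \ref{cones}(i), it therefore contains points arbitrarily near $\Gamma_+$, each followed by arbitrarily many points arbitrarily near $\Gamma_-$. As $\chi$ is uniformly continuous, the sequence $\chi(F_p^k(z))$ contains arbitrarily long blocks of the form $-\chi_0,\chi_0,\dots,\chi_0$. It is thus not eventually periodic, and neither is $\chi(f^k(z))$. By Lemma \ref{chi}, the component of $BO(f)$ containing $D$ is wandering. This proves part (ii).

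For each $j$, the parameters in $\mathcal N$ with an attracting cycle of period at least $j$ form an open set. This set is dense by Theorem \ref{select}(ii). Intersecting over $j$ proves part (iii), and completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{complex}]
Keep the notation above, and view $Q$ as an open subset of the dynamical space of $\widehat f$. Its orbit is bounded, so it lies in the Fatou set. Suppose that $\widehat f^{\,i}(Q)$ and $\widehat f^{\,j}(Q)$ lie in the same Fatou component for some $i<j$. Since $\diam\widehat f^{\,k}(Q)\to0$, every limit of the iterates on that component is constant, by the identity theorem. Hence $|f^{i+k}(z)-f^{j+k}(z)|\to0$ as $k\to\infty$, for $z\in D$. This makes $\chi(f^k(z))$ eventually periodic, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Astorg, L. Boc Thaler, Dynamics of skew-products tangent to the identity, arXiv:2204.02644.

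\bibitem{ABDPR} M. Astorg, X. Buff, R. Dujardin, H. Peters, J. Raissy, A two-dimensional polynomial mapping with a wandering Fatou component, \emph{Ann. of Math.} 184 (2016), 263--313.

\bibitem{BB} P. Berger, S. Biebler, Emergence of wandering stable components, \emph{J. Amer. Math. Soc.} 36 (2023), 397--482.

\bibitem{Bergweiler} W. Bergweiler, Fatou--Julia theory for non-uniformly quasiregular maps, \emph{Ergodic Theory Dynam. Systems} 33 (2013), 1--23.

\bibitem{BSTV} B. Bielefeld, S. Sutherland, F. Tangerman, J. J. P. Veerman, Dynamics of certain nonconformal degree-two maps of the plane, \emph{Experiment. Math.} 2 (1993), 281--300.

\bibitem{BF} M. Broderius, A. Fletcher, An analogue of Green's functions for quasiregular maps, arXiv:2408.11256.

\bibitem{CV} E. Colli, E. Vargas, Non-trivial wandering domains and homoclinic bifurcations, \emph{Ergodic Theory Dynam. Systems} 21 (2001), 1657--1681.

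\bibitem{EH} C. Earle, R. Hamilton, A fixed point theorem for holomorphic mappings, \emph{Proc. Sympos. Pure Math.} 16 (1970), 61--65.

\bibitem{Fletcher} A. Fletcher, Equipotentials and folds for quasiregular Mandelbrot sets, arXiv:2609.36377.

\bibitem{FF1} A. Fletcher, R. Fryer, On B\"ottcher coordinates and quasiregular maps, arXiv:1205.1978.

\bibitem{FF2} A. Fletcher, R. Fryer, Dynamics of mappings with constant dilatation, arXiv:1205.4044.

\bibitem{FG} A. Fletcher, D. Goodman, Quasiregular mappings of polynomial type in $\R^2$, \emph{Conform. Geom. Dyn.} 14 (2010), 322--336.

\bibitem{KS} S. Kiriki, T. Soma, Takens' last problem and existence of non-trivial wandering domains, \emph{Adv. Math.} 306 (2017), 524--588.

\bibitem{McMullen} C. McMullen, The Mandelbrot set is universal, in \emph{The Mandelbrot set, theme and variations}, Cambridge Univ. Press, 2000, 1--17.

\bibitem{Newhouse} S. Newhouse, Diffeomorphisms with infinitely many sinks, \emph{Topology} 13 (1974), 9--18.

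\bibitem{Nicks} D. A. Nicks, Wandering domains in quasiregular dynamics, \emph{Proc. Amer. Math. Soc.} 141 (2013), 1385--1392.

\bibitem{PY} J. Palis, J.-C. Yoccoz, Implicit formalism for affine-like maps and parabolic composition, in \emph{Global analysis of dynamical systems}, Inst. Phys., Bristol, 2001, 67--87.

\bibitem{Schmidt} W. M. Schmidt, On badly approximable numbers and certain games, \emph{Trans. Amer. Math. Soc.} 123 (1966), 178--199.

\bibitem{Sullivan} D. Sullivan, Quasiconformal homeomorphisms and dynamics I, \emph{Ann. of Math.} 122 (1985), 401--418.

\end{thebibliography}

\end{document}
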